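\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title[]{Electrostatics of Zeros of Orthogonal Polynomials\\ beyond the classical weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a polynomial of degree at most 2 and let $w$ be a weight with $pw'=-qw$. If $q$ has degree at most 1, then the zeros of the orthogonal polynomials are the only solution of a system of electrostatic equations, and Steinerberger showed that they attract a system of ODEs at an exponential rate. We extend both statements to nonlinear $q$ in the external field introduced by Ismail, without assuming that this field is convex. They hold under an explicit inequality between derivatives of $q$, with a rate and a constant that are sharp for the classical weights. On the three classical intervals they hold for every polynomial $q$ in all but finitely many degrees. For the Freud weights $\exp(-|x|^{\alpha})$, $\alpha>1$, they hold if and only if $\alpha \geq 2$. Finally, the zeros minimize the energy for every weight $e^{-v}$ on $\R$ with $0<\sup v'' \leq 2 \inf v''$, and the constant 2 is optimal in every degree.
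\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction.}
In 1885, Stieltjes \cite{stieltjes} placed $n$ unit charges with logarithmic repulsion between two fixed positive charges and found that they come to rest at the zeros of a Jacobi polynomial (see also \cite[\S 6.7]{szego}). Steinerberger \cite{stein} treated all classical families at once. He showed that, if $\deg p \leq 2$ and $\deg q \leq 1$, then distinct numbers $x_1, \dots, x_n$ satisfy
$$ p(x_i) \sum_{k \neq i} \frac{2}{x_i - x_k} = q(x_i) - p'(x_i), \qquad 1 \leq i \leq n,$$
exactly when they are the zeros of a polynomial solution of $-(py')' + qy' = \lambda y$. (We use the sign convention of the system of ODEs in \cite{stein}.) For the classical orthogonal polynomials he also proved that the associated system of ODEs converges to the zeros with error at most $c\,e^{-(\lambda_n - \lambda_{n-1})t}$, where $\lambda_n$ is the $n$-th eigenvalue and $c$ is not specified. The same systems arise as freezing limits of particle models, see Voit \cite{voit}. Van Diejen \cite{diejen, diejen2} found analogues for the Askey--Wilson, Wilson and symmetric continuous Hahn polynomials.

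For a general weight, Ismail \cite{ismail} constructed an external field in which the zeros are a critical point of the energy. He proved that they are the unique equilibrium \emph{provided that this field is convex}; Ismail and Wang \cite{wang} extended this to quasi-orthogonal polynomials. The field contains an integral of the orthogonal polynomial itself, so its convexity is hard to check. It is also often false: for $\exp(-x^4+4x^2)$ it fails in all large degrees. Recent work on semiclassical weights, such as \cite{huertas, partners}, identifies the zeros as a stationary point that need not be a minimum. We refer to \cite{survey} for a survey and for a discussion of the different kinds of equilibria.

\subsection{Equilibrium.}
Our goal is to decide from the weight alone whether the zeros are the only equilibrium. Let $I$ be an open interval, let $p$ be a polynomial of degree at most 2 that is positive on $I$, let $w>0$ be a weight on $I$ and put $q = -pw'/w$. Except in Theorem 4, we assume $q \in C^3(I)$. We fix $n \geq 1$ and assume throughout that
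\begin{equation}\label{eq:decay}
\begin{gathered}
\int_I (1+|x|)^{2n-1}\big(1+|x|+|q(x)|\big) w(x)\,dx < \infty,\\
(1+|x|)^{2n-1}p(x)w(x) \to 0 \quad \mbox{at both ends of } I.
\end{gathered}
\end{equation}
Let $P$ be the orthonormal polynomial of degree $n$. Its zeros form a point $\boldsymbol{\xi} = (\xi_1, \dots, \xi_n)$ of the set $\Omega = \{\mathbf{x} \in I^n : x_1 < \dots < x_n\}$. We define
$$ Q = q - \left(n + \frac12\right)p' \qquad \mbox{and} \qquad S(x) = \int_I \frac{Q(x) - Q(y)}{x-y}\, P(y)^2 w(y)\,dy.$$
Up to a constant factor, $S/p$ is the function $A_n$ of \cite{ismail}. When $S>0$, Ismail's external field and energy are
$$ \varphi = \log \frac{S}{pw} \qquad \mbox{and} \qquad E(\mathbf{x}) = -2\sum_{i<k} \log|x_i - x_k| + \sum_{i=1}^n \varphi(x_i),$$
and the critical points of $E$ are the solutions of
\begin{equation}\label{eq:equil}
p(x_i) \sum_{k \neq i} \frac{2}{x_i - x_k} = q(x_i) - p'(x_i) + p(x_i)\frac{S'(x_i)}{S(x_i)}, \qquad 1 \leq i \leq n.
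\end{equation}
If $\deg q \leq 1$, then $S$ is constant and we recover the classical equations.

\begin{theorem}
Suppose that $Q' \geq 0$ and that there is a $\kappa \in \R$ with
$$ (pQ)'''(x) \geq 6 \kappa\, Q'(y) \quad \mbox{for all } x,y \in I \qquad \mbox{and} \qquad \sigma_n := \kappa + \inf_I Q' \geq 0.$$
Then $S>0$, and $\mathbf{x} \in \Omega$ solves \eqref{eq:equil} if and only if $\mathbf{x} = \boldsymbol{\xi}$. Moreover, $\boldsymbol{\xi}$ is the unique minimizer of $E$.
\end{theorem}

If $\deg q \leq 1$, then the hypothesis holds automatically with $\kappa = p''/2$, and
$$\sigma_n = q' - np'' = \lambda_n - \lambda_{n-1}.$$
This covers all Hermite, Laguerre and Jacobi weights. (The algebraic equivalence in \cite{stein} also applies to parameters for which there is no positive weight; we do not consider those.) Here are three families of non-classical examples.
\begin{enumerate}
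\item Let $p=1$ and $w = e^{-v}$ on $\R$. Taking $\kappa=0$, the theorem applies for every $n$ if $v'' \geq 0$ and $v'''' \geq 0$. This includes all convex quartics, $x^{2k}$, $\cosh x$, and positive combinations of their translates. Taking $\kappa=-m$, it also applies if $v'' \geq m > 0$ and $v'''' \geq -6m^2$.
\item Let $p = x$ and $w = x^{\alpha}\exp(-c_1x^{\gamma_1} - \dots - c_kx^{\gamma_k})$ on $(0,\infty)$, where $\alpha > -1$, $c_j > 0$, $|\gamma_j| \geq 1$ and $\gamma_1>0$. Then $q' \geq 0$ and $(xq)''' \geq 0$, so the theorem applies for every $n$ with $\kappa=0$.
\item Let $p = 1-x^2$ and $w = (1-x)^{\alpha}(1+x)^{\beta}e^{-V}$ on $(-1,1)$, where $\alpha, \beta > -1$ and $V \in C^4[-1,1]$ is arbitrary. Then $Q' = 2n + O(1)$ and $(pQ)''' = -12n + O(1)$, so the theorem applies for all large $n$ with $\kappa = -2$.
\end{enumerate}

The proof does not show that the field is convex. It compares the force at an arbitrary point only with the force at a zero of $P$, and for this comparison there is an exact formula (Lemma 2).

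\subsection{A System of ODEs.}
We now let the charges move according to
$$ \frac{d}{dt} x_i = p(x_i) \sum_{k \neq i} \frac{2}{x_i - x_k} + p'(x_i) - q(x_i) - p(x_i)\frac{S'(x_i)}{S(x_i)}. \eqno(\diamond)$$
For $\deg q \leq 1$ this is the system of \cite{stein}. We say that the zeros are \emph{globally attracting} if every solution of $(\diamond)$ starting in $\Omega$ exists in $\Omega$ for all $t \geq 0$ and converges to $\boldsymbol{\xi}$ exponentially fast.

\begin{theorem}
Under the assumptions of Theorem 1, the zeros are globally attracting (even if $\sigma_n=0$), and every solution satisfies
$$ \sum_{i=1}^n |x_i(t) - \xi_i| \leq e^{-\sigma_n t} \sum_{i=1}^n |x_i(0) - \xi_i| \qquad \mbox{for all } t \geq 0.$$
If $\deg q \leq 1$ and $\sigma_n = \lambda_n - \lambda_{n-1}$, then equality holds for all $t$ whenever $x_i(0) \geq \xi_i$ for all $i$.
\end{theorem}

In the classical case this is \cite[Theorem 2]{stein} with an explicit and optimal constant. The argument in \cite{stein} uses a backward heat equation acting on polynomials of degree at most $n$, which is not available when $q$ is nonlinear. As an example, for $w = \exp(-x^4-x^2)$ the system is
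$$ \frac{d}{dt} x_i = \sum_{k \neq i} \frac{2}{x_i - x_k} - 4x_i^3 - 2x_i - \frac{4x_i}{2x_i^2 + 2\mu + 1}, \qquad \mu = \int_{\R} y^2P(y)^2w(y)\,dy,$$
and the distance to the zeros is multiplied by at most $e^{-2t}$, for every $n$. In contrast to the classical case, the system needs some information about $P$, here the single number $\mu$.

\subsection{Polynomials $q$ of arbitrary degree.}
For a double well such as $\exp(-x^4+4x^2)$, the function $Q$ is not monotone and Theorem 1 does not apply. The restriction $\deg q \leq 1$ can nevertheless be dropped altogether, at the cost of finitely many degrees.

\begin{theorem}
Let $(p,I)$ be one of $(1,\R)$, $(x,(0,\infty))$ and $(1-x^2,(-1,1))$. Let $q$ be any real polynomial for which all moments of $w$ are finite. Then, for all sufficiently large $n$, we have $S>0$, the zeros are the only solution of \eqref{eq:equil} and the unique minimizer of $E$, and they are globally attracting.
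\end{theorem}

Exceptional degrees do occur. For $w = \exp(-x^4+4x^2)$ and $n=1$ we have $\xi_1=0$ and $S(x) = 4x^2 + S(0)$, with $S(0)>0$ by Lemma 1 below. Equation \eqref{eq:equil} reads $4x^3 - 8x + 8x/S(x) = 0$. The left-hand side is negative at $x=1$, so there is another solution in $(1,\infty)$.

\subsection{Log-concave weights.}
From now on $p=1$, $I = \R$ and $w = e^{-v}$, so that $Q=q=v'$. If $v$ is convex, then $S>0$, and it is natural to hope that no condition on higher derivatives is needed. This is false. We determine the exact threshold in two situations, beginning with the Freud weights.

\begin{theorem}
Let $w = \exp(-|x|^{\alpha})$ with $\alpha > 1$, and let $n \geq 1$. The zeros are the only solution of \eqref{eq:equil} if and only if $\alpha \geq 2$. In that case they are the unique minimizer of $E$ and they are globally attracting.
\end{theorem}

The failure for $\alpha<2$ comes from the singularity of $v$ at the origin. Smoothness and uniform convexity do not remove the problem.

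\begin{theorem}
If $0 < \sup v'' \leq 2 \inf v''$, then for every $n$ the zeros are the unique minimizer of $E$. Conversely, for every $n \geq 1$ and every $\Lambda>2$ there is a $v \in C^{\infty}(\R)$ with $0 < \sup v'' \leq \Lambda \inf v''$ for which the zeros are not even a local minimizer.
\end{theorem}

The first half of Theorem 5 concerns the minimizer only and does not exclude other critical points. We do not know a necessary and sufficient condition for uniqueness that applies to all weights.

\section{Proofs}
\subsection{Three lemmas.}
We write $f[x,y] = (f(x)-f(y))/(x-y)$ and use the same notation for higher divided differences. Let $\rho = P^2w$, which is a probability density. Given a zero $\xi$ of $P$, we put
$$ \ell(y) = \frac{P(y)}{y-\xi}, \qquad L = \int_I \ell^2 w\,dy, \qquad \av{f} = \frac1L \int_I f(y)\, \ell(y)^2 w(y)\,dy,$$
and, for $x \in I$,
$$ h = x - \xi, \qquad N_j = N_j(x) = \av{(y-\xi)^j\, Q[x,y]} \quad (j=0,1,2).$$
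Thus $S(x) = LN_2(x)$. Orthonormality gives
\begin{equation}\label{eq:mean}
\av{y-\xi} = 0 \qquad \mbox{and} \qquad \av{(y-\xi)^2} = 1/L.
\end{equation}
If $q \in C^3$, then \eqref{eq:decay} allows two differentiations under the integral, so $S$ and the $N_j$ are of class $C^2$. The first lemma only needs $q$ to be continuous and $\av{|Q[x,y]|}$ to be locally bounded in $x$. It therefore applies to the Freud weights as well; for $1<\alpha<2$ note that $0 \leq q[x,y] \leq C|y|^{\alpha-2}$. Its last assertion is due to Ismail \cite{ismail}.

\begin{lemma}
For every zero $\xi$ and every $x \in I$,
\begin{equation}\label{eq:rec}
N_1 = hN_0 + \av{Q} - Q(x) \qquad \mbox{and} \qquad N_2 = p(\xi) + hN_1.
\end{equation}
In particular,
\begin{equation}\label{eq:atzero}
S(\xi) = Lp(\xi) > 0, \qquad S[\xi,x] = LN_1, \qquad Q(\xi) + p(\xi)\frac{S'(\xi)}{S(\xi)} = \av{Q}.
\end{equation}
Moreover, $\boldsymbol{\xi}$ solves \eqref{eq:equil}.
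\end{lemma}

\begin{proof}
Let $p_2 = p''/2$. By \eqref{eq:mean},
$$\av{p} = p(\xi) + p_2/L, \qquad \av{p'} = p'(\xi), \qquad \av{(y-\xi)p'} = 2p_2/L.$$
For a polynomial $g$ of degree at most $2n-1$, integration by parts and \eqref{eq:decay} give
$$ \int_I g\,q\,w\,dy = \int_I (pg)'\,w\,dy.$$
First take $g = (y-\xi)\ell^2$. Then $(pg)' = p\ell^2 + P\,(p'\ell + 2p\ell')$, and $p'\ell + 2p\ell' - 2np_2P$ has degree less than $n$. Hence $\av{(y-\xi)q} = \av{p} + 2np_2/L$, which means that
$$ \av{(y-\xi)Q} = p(\xi).$$
Since $(y-\xi) - h = y-x$, we have $N_{j+1} - hN_j = \av{(y-\xi)^j(Q(y) - Q(x))}$. The cases $j=0$ and $j=1$ give \eqref{eq:rec}. The first two identities in \eqref{eq:atzero} follow at once, and the third follows by letting $x \to \xi$.

Now take $g = \ell^2$ and let $c = p(\xi)\ell'(\xi)/\ell(\xi)$. Then $p\ell' - c\ell = (y-\xi)r$ for a polynomial $r$ of degree less than $n$. Therefore $\int p\ell\ell' w = cL + \int Prw = cL$, and
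$$ \av{q} = p'(\xi) + 2c = p'(\xi) + p(\xi)\sum_{\xi_k \neq \xi} \frac{2}{\xi - \xi_k}.$$
Together with $p(\xi)S'(\xi)/S(\xi) = \av{Q} - Q(\xi) = \av{q} - q(\xi)$, this is \eqref{eq:equil}.
\end{proof}

The next lemma is the main tool of the paper. It concerns the function
$$ \Psi = q - np' + p\,\frac{S'}{S} = Q + \frac{p'}{2} + p\,\frac{S'}{S}.$$

\begin{lemma}
Let $q \in C^3(I)$ and $S>0$. For every zero $\xi$ and every $x \in I$,
$$ \Psi[\xi,x] = D(x) + \frac{1}{S(x)}\int_I (pQ)[\xi,x,x,y]\,\rho(y)\,dy, \qquad \mbox{where} \quad D = N_0 - \frac{N_1^2}{N_2}.$$
If $Q' \geq m \geq 0$, then $D \geq m$, and $D>m$ unless $Q$ is affine.
\end{lemma}

\begin{proof}
By continuity it suffices to prove the identity for $h \neq 0$. From \eqref{eq:rec} and \eqref{eq:atzero},
$$ Q(x) - \av{Q} = hN_0 - N_1\,\frac{p(\xi) + hN_1}{N_2} = hD - p(\xi)\frac{S[\xi,x]}{S(x)}.$$
Since $\Psi(\xi) = \av{Q} + p'(\xi)/2$, we obtain
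$$ \Psi(x) - \Psi(\xi) = hD + \frac{p(x)S'(x) - p(\xi)S[\xi,x] + hp_2S(x)}{S(x)}.$$
Because $p'(x) - p[\xi,x] = hp_2$, the numerator equals
$$(pS)'(x) - (pS)[\xi,x] = h\,(pS)[\xi,x,x].$$
Next, $p(x)Q[x,y] = (pQ)[x,y] - p[x,y]Q(y)$, and the last term is affine in $x$. Taking the second divided difference in $x$ and integrating against $\rho$ gives
$$(pS)[\xi,x,x] = \int_I (pQ)[\xi,x,x,y]\,\rho(y)\,dy.$$
This proves the identity. Finally, let $\tau = N_1/N_2$. If $Q' \geq m \geq 0$, then \eqref{eq:mean} gives
$$ D = \av{\big(1 - \tau(y-\xi)\big)^2 Q[x,y]} \geq m\left(1 + \tau^2/L\right) \geq m.$$
Equality forces $Q[x,y] = m$ for all $y$, so that $Q$ is affine.
\end{proof}

\begin{lemma}
If $S$ is continuous and $S(x) \geq c/(1+|x|)$ for some $c>0$, then the sublevel sets of $E$ are compact subsets of $\Omega$. This lower bound holds whenever $Q$ is nondecreasing.
\end{lemma}

\begin{proof}
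We have
$$ E(\mathbf{x}) = \sum_{i<k} \log \frac{(1+x_i^2)(1+x_k^2)}{(x_i-x_k)^2} + \sum_{i=1}^n \log \frac{S(x_i)}{(1+x_i^2)^{n-1}p(x_i)w(x_i)}.$$
The terms of the first sum are nonnegative and tend to $\infty$ at a collision. By \eqref{eq:decay}, the terms of the second sum tend to $\infty$ at the ends of $I$, and hence are bounded below. This proves the first claim. The function $Q$ is not constant, since $S(\xi)>0$. If it is nondecreasing, then $|x-y| \leq (1+|x|)(1+|y|)$ yields
\[ (1+|x|)\,S(x) \geq \min_{s \in \R} \int_I \frac{|s - Q(y)|}{1+|y|}\,\rho(y)\,dy > 0. \qedhere \]
\end{proof}

\subsection{Proof of Theorem 1.}
\begin{proof}
Lemma 3 shows that $S>0$. By the mean value theorem for divided differences, the hypothesis implies $(pQ)[\xi,x,x,y] \geq \kappa\, Q[x,y]$. Lemma 2 therefore gives
\begin{equation}\label{eq:slope}
\Psi[\xi_i,x] \geq \inf_I Q' + \kappa = \sigma_n \qquad \mbox{for all } x \in I \mbox{ and } 1 \leq i \leq n.
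\end{equation}
We claim that the left-hand side is positive even if $\sigma_n=0$. If $Q$ is not affine, then \eqref{eq:slope} is strict by Lemma 2. If $Q$ is affine, then $S \equiv Q'>0$ and $\Psi$ is affine with slope $q' - np'' = Q' + p''/2$, which is positive when $p'' \geq 0$. Moreover, $pw$ is positive, vanishes at both ends of $I$ and satisfies $(pw)' = (p'-q)w$. This forces $q'>p''$, so the slope is also positive when $p''<0$. By continuity, we conclude that
\begin{equation}\label{eq:star}
\inf_{x \in J,\ x \neq \xi_i} \Psi[\xi_i,x] > 0 \qquad \mbox{for every compact } J \subset I \mbox{ and } 1 \leq i \leq n.
\end{equation}

For $x \neq y$ in $I$, let $K(x,y) = 2p(x)/(x-y) - p'(x)$. Since $\deg p \leq 2$, we have $K(x,y) = -K(y,x)$, and hence
\begin{equation}\label{eq:K}
\partial_y K(x,y) = \frac{2p(x)}{(x-y)^2} > 0, \qquad \partial_x K(x,y) = -\frac{2p(y)}{(x-y)^2} < 0.
\end{equation}
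The right-hand side of $(\diamond)$ is
\begin{equation}\label{eq:F}
F_i(\mathbf{x}) = -p(x_i)\,\partial_i E(\mathbf{x}) = \sum_{k \neq i} K(x_i,x_k) - \Psi(x_i),
\end{equation}
and $F(\boldsymbol{\xi}) = 0$ by Lemma 1. Let $\mathbf{x} \in \Omega$ and $s_i = \operatorname{sign}(x_i - \xi_i)$. Then
$$ \sum_{i=1}^n s_iF_i(\mathbf{x}) = \sum_{i<k} (s_i - s_k)\big(K(x_i,x_k) - K(\xi_i,\xi_k)\big) - \sum_{i=1}^n s_i\big(\Psi(x_i) - \Psi(\xi_i)\big).$$
If $s_i > s_k$, then $x_i \geq \xi_i$ and $x_k \leq \xi_k$. The segment from $(\xi_i,\xi_k)$ to $(x_i,x_k)$ avoids the diagonal, so \eqref{eq:K} gives $K(x_i,x_k) \leq K(\xi_i,\xi_k)$. If $s_i<s_k$, the reverse inequality holds. Every term of the first sum is thus nonpositive, and
\begin{equation}\label{eq:sign}
\sum_{i=1}^n s_iF_i(\mathbf{x}) \leq -\sum_{i:\, x_i \neq \xi_i} \Psi[\xi_i,x_i]\,|x_i - \xi_i|.
\end{equation}
By \eqref{eq:star}, the right-hand side is negative unless $\mathbf{x} = \boldsymbol{\xi}$. Hence $\boldsymbol{\xi}$ is the only solution of \eqref{eq:equil}. By Lemma 3, $E$ attains its minimum in $\Omega$, and every minimizer solves \eqref{eq:equil}.
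\end{proof}

\subsection{Proof of Theorem 2.}
The choice of the $\ell^1$ norm comes from a familiar principle: an evolution that preserves order and total mass does not increase $\ell^1$ distances (Crandall and Tartar \cite{crandall}). Here the interaction $K$ has both properties.

\begin{proof}
Along a solution we have $\frac{d}{dt}E = -\sum_i p(x_i)(\partial_iE)^2 \leq 0$. By Lemma 3, the solution stays in a compact subset of $\Omega$ and therefore exists for all $t \geq 0$. The function $u(t) = \sum_i |x_i(t) - \xi_i|$ is locally Lipschitz, and $u' = \sum_i s_iF_i(\mathbf{x})$ almost everywhere. Now \eqref{eq:sign} and \eqref{eq:star} give $u' \leq -cu$ for some $c>0$, so the zeros are globally attracting. Using \eqref{eq:slope} instead of \eqref{eq:star} gives $u' \leq -\sigma_n u$, and thus $u(t) \leq e^{-\sigma_nt}u(0)$.

If $\deg q \leq 1$, then $\Psi$ is affine with slope $\sigma_n = q'-np''$. Summing \eqref{eq:F} over $i$ and using the antisymmetry of $K$, we find
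$$ \sum_{i=1}^n (x_i(t) - \xi_i) = e^{-\sigma_nt}\sum_{i=1}^n (x_i(0) - \xi_i).$$
If $x_i(0) \geq \xi_i$ for all $i$, this shows that $u(t) \geq e^{-\sigma_nt}u(0)$.
\end{proof}

We record for later use that, once \eqref{eq:star} is known, the proofs of uniqueness, minimality and global attraction only require Lemma 1, a continuous nondecreasing $Q$, and $S \in C^1$.

\subsection{Proof of Theorem 3.}
\begin{proof}
The case $p = 1-x^2$ is example (3) after Theorem 1, and the case $\deg q \leq 1$ is also covered by Theorems 1 and 2. Let $d = \deg q$. It remains to consider $p=1$ with $d \geq 3$ odd, and $p = x$ with $d \geq 2$ and $q(0)<1$. In both cases $q$ has a positive leading coefficient, \eqref{eq:decay} holds, and $Q[x,y] = q[x,y]$. We will show that, for large $n$, the Hessian of $E$ is positive definite at \emph{every} critical point. Below, $c$ and $C$ denote positive constants that depend only on $p$ and $q$.

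\smallskip
\emph{Step 1: the field.} Write the recurrence of the orthonormal polynomials as $xP_n = a_{n+1}P_{n+1} + b_nP_n + a_nP_{n-1}$. We use two known facts, in which $V$ is a nonconstant polynomial with positive leading coefficient. For the weight $e^{-V}$ on $\R$, with $\deg V$ even, one has $a_n \to \infty$ \cite{dkmvz}. For the weight $x^{\alpha}e^{-V}$ on $(0,\infty)$, with $\alpha>-1$, one has $b_n \to \infty$ \cite{vanlessen}. Since $\int y^2\rho \geq a_n^2$ and $\int y\rho = b_n$, Jensen's inequality gives in both cases
$$ R_n := \Big(\int_I |y|^{d-1}\rho(y)\,dy\Big)^{1/(d-1)} \to \infty.$$
The function $q[x,y]$ is a polynomial of degree $d-1$, and $q[x,y] \geq c(|x|^{d-1} + |y|^{d-1}) - C$ on $I \times I$. For large $n$ we therefore have
$$ S(x) \geq c\,(|x| + R_n)^{d-1} \qquad \mbox{and} \qquad |S^{(j)}(x)| \leq C(|x| + R_n)^{d-1-j} \quad (j=1,2).$$
Hence Lemma 3 applies. Also, $pS'/S$ and its derivative are bounded on $I$, uniformly in $n$, so $|\Psi' - q'| \leq C$. Put $z = x^2/p(x)$, that is, $z = x^2$ on the line and $z = x$ on the half-line. There is an $R \geq 1$, independent of $n$, such that
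\begin{equation}\label{eq:Psi}
\Psi' \geq -C \quad \mbox{on } I \qquad \mbox{and} \qquad \Psi'(x) \geq cz \quad \mbox{for } |x|>R.
\end{equation}

\smallskip
\emph{Step 2: every equilibrium is spread out.} Let $\mathbf{x}$ solve \eqref{eq:equil}. Write $p_i = p(x_i)$, $z_i = x_i^2/p_i$ and $Z_j = \sum_i z_i^j$. Let $r = (d+1)/2$ on the line and $r = d$ on the half-line, so that $r \geq 2$. The right-hand side of \eqref{eq:equil} is $q(x_i) + O(1)$. We multiply \eqref{eq:equil} first by $x_i/p_i$, then by $z_ix_i/p_i$, and sum over $i$ each time. This gives
$$ n(n-1) \leq C(Z_r + n) \qquad \mbox{and} \qquad cZ_{r+1} - Cn \leq \sum_{i \neq k} \frac{x_iz_i - x_kz_k}{x_i - x_k} \leq 3nZ_1.$$
By H\"older's inequality, for large $n$,
$$ cn^2 \leq Z_r \leq Z_1^{1/r}Z_{r+1}^{1-1/r} \leq C(Z_1+1)\,n^{1-1/r}.$$
Consequently,
\begin{equation}\label{eq:Z}
Z_1 \geq cn^{1+1/r} \qquad \mbox{and} \qquad Z_3 \leq n + Z_{r+1} \leq CnZ_1.
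\end{equation}

\smallskip
\emph{Step 3: the Hessian.} By \eqref{eq:K} and \eqref{eq:F}, the Hessian of $E$ at the critical point $\mathbf{x}$, evaluated on the vector $(p_i\eta_i)_{i=1}^n$, equals
$$ H(\eta) = \sum_{i=1}^n p_i\Psi'(x_i)\eta_i^2 + \sum_{i<k} \frac{2p_ip_k}{(x_i-x_k)^2}(\eta_i - \eta_k)^2.$$
Let $B = \{i : |x_i| \leq R\}$ and $G = \{k : |x_k|>R\}$. For $i \in B$ and $k \in G$ we have $p_i \leq R$, $p_k \geq 1$ and $(x_i - x_k)^2 \leq 4p_kz_k$. We keep only the interactions between $B$ and $G$, and we distribute half of each diagonal term with $k \in G$ among the at most $n$ indices in $B$. Then \eqref{eq:Psi} yields
$$ H(\eta) \geq c\sum_{k \in G} z_k\eta_k^2 + \sum_{i \in B} p_i\left[-C\eta_i^2 + c\sum_{k \in G}\left(\frac{(\eta_i - \eta_k)^2}{z_k} + \frac{z_k}{n}\eta_k^2\right)\right].$$
By Cauchy--Schwarz, the expression in the inner parentheses is at least $\eta_i^2z_k/(z_k^2+n)$. For large $n$ we have $\sum_{k \in G}z_k \geq Z_1 - nR^2 \geq Z_1/2$. Cauchy--Schwarz and \eqref{eq:Z} then give
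$$ \sum_{k \in G} \frac{z_k}{z_k^2+n} \geq \frac{(Z_1/2)^2}{Z_3 + nZ_1} \geq c\,\frac{Z_1}{n} \geq c\,n^{1/r}.$$
Thus $H$ is positive definite once $n$ exceeds a bound that does not depend on $\mathbf{x}$.

\smallskip
\emph{Step 4: conclusion.} At a critical point, the linearization of $(\diamond)$ is $-\operatorname{diag}(p_i)$ times a positive definite matrix. Each critical point therefore attracts a neighborhood of itself at an exponential rate. Every solution of $(\diamond)$ stays in a compact sublevel set of $E$, and $E$ decreases strictly away from critical points. Hence every solution accumulates at a critical point, and then converges to it exponentially fast. The basins of attraction are open, disjoint and cover the connected set $\Omega$, so there is exactly one critical point. It is $\boldsymbol{\xi}$ by Lemma 1, and it is the minimizer by Lemma 3.
\end{proof}

\subsection{Proof of Theorem 4.}
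\begin{proof}
The cases $\alpha = 2$ and $\alpha \geq 4$ follow from Theorems 1 and 2 with $\kappa=0$. In the remaining cases, put $\beta = \alpha/2$. We have $\varphi = |x|^{\alpha} + \log S$ and $\Psi = \varphi'$. Since $\rho$ is even, we may average $q[x,y]$ and $q[x,-y]$ to obtain
\begin{equation}\label{eq:freud}
S(x) = \alpha\int_{\R} \frac{|x|^{\alpha} - |y|^{\alpha}}{x^2-y^2}\,\rho(y)\,dy = \alpha\beta\int_{\R}\int_0^1 g\,dt\,\rho(y)\,dy,
\end{equation}
where $g = (tx^2 + (1-t)y^2)^{\beta-1}$. So $S$ is even, continuous, and smooth away from 0.

\smallskip
\emph{The case $2<\alpha<4$.} Here $S$ increases with $|x|$, and
$$ \frac{S'(x)}{x} = \alpha\beta(\alpha-2)\int_{\R}\int_0^1 t\,\big(tx^2 + (1-t)y^2\big)^{\beta-2}dt\,\rho(y)\,dy$$
is positive and decreases with $|x|$. The bound $tx^2 + (1-t)y^2 \geq 2\sqrt{t(1-t)}\,|xy|$ shows that $|S'(x)| \leq C|x|^{\beta-1}$, so $S \in C^1(\R)$. By the remark after the proof of Theorem 2, it suffices to prove \eqref{eq:star}.

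Let $x>0$ and $\zeta = (1-t)y^2/(tx^2)$. With derivatives taken in $x$,
$$ g\,(\log g)'' = (\alpha-2)\,x^{\alpha-4}\,t^{\beta-1}(1+\zeta)^{\beta-3}(\zeta-1) \geq -(\alpha-2)\,x^{\alpha-4}\,t^{\beta-1}(1-\zeta)_+.$$
Since $\zeta \geq (1-t)y^2/x^2$ and $1<\beta<2$,
$$ \beta\int_0^1 t^{\beta-1}(1-\zeta)_+\,dt \leq \min\left(1, \frac{\beta x^2}{2y^2}\right) \leq \min\left(1,\frac{x^2}{y^2}\right).$$
Cauchy--Schwarz gives $S\,(\log S)'' \geq \alpha\beta\iint g\,(\log g)''\,dt\,\rho\,dy$. Altogether,
\begin{equation}\label{eq:phi2}
\varphi''(x) \geq \alpha(\alpha-1)x^{\alpha-2} - \alpha(\alpha-2)x^{\alpha-4}\,\frac{T(x)}{S(x)},
\end{equation}
where $T(x) = \int_{\R} \min(1, x^2/y^2)\,\rho(y)\,dy$.

Let $a$ be the smallest nonnegative zero of $P$. If $x \geq a$ and $x>0$, then \eqref{eq:atzero} gives
$$ S(x) \geq S(a) = \int_{\R} \frac{\rho\,dy}{(y-a)^2} = \int_{\R} \frac{y^2+a^2}{(y^2-a^2)^2}\,\rho\,dy \geq \int_{\R} \frac{\rho\,dy}{\max(y^2,a^2)} \geq \frac{T(x)}{x^2}.$$
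By \eqref{eq:phi2},
\begin{equation}\label{eq:outer}
\varphi''(x) \geq \alpha x^{\alpha-2} > 0 \qquad \mbox{for } x \geq a,\ x>0.
\end{equation}

Now let $0<x<a$. This can only happen if $n$ is even. The zeros then come in pairs $\pm\xi_k$, so $\rho(y) \leq \rho(0)(1-y^2/a^2)^2$ for $|y| \leq a$. Orthogonality gives $\int \rho/(y^2-a^2)\,dy = 0$, and hence
\begin{equation}\label{eq:tail}
\int_{|y|>a} \frac{\rho\,dy}{y^2} \leq \int_{|y|>a} \frac{\rho\,dy}{y^2-a^2} = \int_{|y|<a} \frac{\rho\,dy}{a^2-y^2} \leq \frac{4\rho(0)}{3a}.
\end{equation}
Splitting the integral that defines $T$ at $|y|=a$, we get
$$ T(x) \leq \rho(0)\left(4x - \frac{2x^2}{a}\right) + \frac{4\rho(0)x^2}{3a} \leq 4\rho(0)\,x.$$
Next, $q\rho = 2PP'w - \rho'$, and $P'(y)/y$ is a polynomial of degree $n-2$. Using orthogonality, integration by parts and \eqref{eq:tail}, we find
\begin{align*}
S(0) = \int_{\R} \frac{q\rho}{y}\,dy &= -\int_{\R} \frac{\rho'}{y}\,dy = \int_{\R} \frac{\rho(0) - \rho(y)}{y^2}\,dy\\
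&\geq \rho(0)\left[\int_{-a}^a \left(\frac{2}{a^2} - \frac{y^2}{a^4}\right)dy + \frac2a - \frac{4}{3a}\right] = \frac{4\rho(0)}{a}.
\end{align*}
Thus $T(x)/S(x) \leq ax$ on $(0,a)$. We insert this in \eqref{eq:phi2} and integrate from $x$ to $a$:
\begin{equation}\label{eq:inner}
\begin{split}
\varphi'(a) - \varphi'(x) &\geq \alpha\left(a^{\alpha-1} - x^{\alpha-1}\right) - \alpha a\left(a^{\alpha-2} - x^{\alpha-2}\right)\\
&= \alpha x^{\alpha-2}(a-x) > 0.
\end{split}
\end{equation}

The function $\Psi = \varphi'$ is odd, continuous, and positive on $(0,\infty)$. Together with \eqref{eq:outer} and \eqref{eq:inner}, this shows that $\Psi[\xi,\cdot\,]$ is positive and continuous on $\R$ for every zero $\xi \neq 0$. If $\xi=0$ is a zero, then $\Psi[0,x] \geq S'(x)/(xS(x))$, which is bounded away from 0 on bounded sets. This proves \eqref{eq:star}.

\smallskip
\emph{The case $1<\alpha<2$.} Lemma 3 still applies. Suppose first that $n$ is odd. For the zero $\xi=0$ we have $\av{q} = 0$, and \eqref{eq:rec} gives
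$$ \frac{S(x)}{S(0)} = 1 - xq(x) + x^2N_0(x) = 1 - \alpha|x|^{\alpha} + O(x^2).$$
Hence $\varphi$ is differentiable at 0 and $\varphi(x) - \varphi(0) = (1-\alpha)|x|^{\alpha} + O(x^2)$. By symmetry, moving the middle charge from 0 to $x$ changes the interaction by $O(x^2)$, so it lowers $E$ for small $x \neq 0$. A minimizer of $E$ is therefore a solution of \eqref{eq:equil} different from $\boldsymbol{\xi}$.

Suppose now that $n$ is even, so that $\rho(0)>0$. The kernel in \eqref{eq:freud} is strictly decreasing in $|x|$ and homogeneous of degree $\alpha-2$ in $(x,y)$. The contribution of $|y| \leq |x|$ alone shows that $S(0) - S(x) \geq c|x|^{\alpha-1}$ for small $x$. Thus $\varphi(x) \leq \varphi(0) - c'|x|^{\alpha-1}$ near 0, for some $c'>0$. Let $\mathbf{x}$ minimize $E$ on $\{\mathbf{x} \in \Omega : x_1 \geq 0\}$. Since $\varphi$ has right derivative $-\infty$ at 0, we must have $x_1>0$. Then $\mathbf{x}$ solves \eqref{eq:equil}, and $\mathbf{x} \neq \boldsymbol{\xi}$ because $\xi_1<0$.
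\end{proof}

\subsection{Proof of Theorem 5.}
\begin{proof}
Let $\xi$ be a zero. By Lemma 1, $S(x)/S(\xi) = N_2 = 1 + hN_1$ and $\varphi'(\xi) = \av{q} = v'(x) + N_1 - hN_0$. The distance from $\varphi$ to its tangent line at $\xi$ is therefore
\begin{equation}\label{eq:tangent}
\begin{split}
\Delta_{\xi}(x) &:= \varphi(x) - \varphi(\xi) - h\varphi'(\xi)\\
&\phantom{:}= \big(v(x) - v(\xi) - hv'(x)\big) + h^2N_0 + \big(\log N_2 - hN_1\big).
\end{split}
\end{equation}
Let $m = \inf v''$ and $M = \sup v''$, and assume $0<M \leq 2m$. The first bracket is at least $-Mh^2/2$. Since $\log N_2 \geq 1 - 1/N_2$, the last bracket is at least $-h^2N_1^2/N_2$. Hence
$$ \Delta_{\xi}(x) \geq h^2\left(D(x) - \frac{M}{2}\right).$$
This is positive for $h \neq 0$: by Lemma 2, either $D>m \geq M/2$, or $v'$ is affine and $D \geq m = M$. The interaction term of $E$ is convex on $\Omega$ and $\nabla E(\boldsymbol{\xi}) = 0$. It follows that
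$$ E(\mathbf{x}) - E(\boldsymbol{\xi}) \geq \sum_{i=1}^n \Delta_{\xi_i}(x_i) > 0 \qquad \mbox{for } \mathbf{x} \neq \boldsymbol{\xi}.$$

For the converse, we use $\log N_2 \leq hN_1$ in \eqref{eq:tangent} and let $h \to 0$. This gives
\begin{equation}\label{eq:upper}
\varphi''(\xi) \leq 2\av{v'[\xi,y]} - v''(\xi).
\end{equation}
So it is enough to make $v''$ slightly more than twice as large at the zeros as it is on average. Choose $0<\varepsilon<1$ with $2+\varepsilon \leq \Lambda(1-\varepsilon)$. Choose $\chi \in C_c^{\infty}(\R)$ with $-\varepsilon \leq \chi'' \leq 1+\varepsilon$ on $\R$ and $\chi'' = 1+\varepsilon$ on $[-1,1]$. This is possible because every even function in $C_c^{\infty}$ with integral zero is the second derivative of a function in $C_c^{\infty}$. Let $\theta_1< \dots< \theta_n$ be the zeros of the orthogonal polynomial of degree $n$ for $e^{-x^2/2}$, and put
$$ v(x) = \frac{x^2}{2} + \delta^2\sum_{i=1}^n \chi\left(\frac{x - \theta_i}{\delta}\right).$$
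For small $\delta>0$ the summands have disjoint supports, so $1-\varepsilon \leq v'' \leq 2+\varepsilon$. The moments of $e^{-v}$ up to order $2n$ differ from those of $e^{-x^2/2}$ by $O(\delta^2)$, and the zeros depend smoothly on these moments. Thus $\xi_i = \theta_i + O(\delta^2)$, and $v''(\xi_i) = 2+\varepsilon$ for small $\delta$. On the other hand, $|v'(x) - x| \leq C\delta$, so
$$ \big|v'[\xi_i,y] - 1\big| \leq C\min\left(1, \frac{\delta}{|y-\xi_i|}\right).$$
The probability densities $\ell^2w/L$ remain bounded as $\delta \to 0$, and hence $\av{v'[\xi_i,y]} \to 1$. By \eqref{eq:upper}, $\varphi''(\xi_i) \leq -\varepsilon/2$ for all $i$ once $\delta$ is small. Translating all charges by $s$ does not change their interaction. Therefore
$$ \frac{d^2}{ds^2}E(\xi_1+s, \dots, \xi_n+s)\Big|_{s=0} = \sum_{i=1}^n \varphi''(\xi_i) < 0,$$
and $\boldsymbol{\xi}$ is not a local minimizer.
\end{proof}

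\end{document}
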